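\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cat}{\,\Vert\,}

\title{A lower bound on the number of\\ multidimensional bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
Not even the order of $\log\log b_n$ is known up to a factor $1+o(1)$, where $b_n$ is the number of bent functions in $n$ variables. For even $n$, the best published estimates are
\begin{equation}\label{known}
n\, 2^{\frac{n}{2}}(1+o(1)) \leq \log_2 b_n \leq \frac{11}{32}\, 2^n (1+o(1)).
\end{equation}
The lower one is due to Haugland \cite{haugland}, who improved on Potapov \textit{et al.} \cite{ptt}, and the upper one to Potapov \cite{potapov}. In all the constructions we know, the number of free bits is at most $2^{\frac n2}$, the square root of the length of the truth table, times a polynomial in $n$. The central question is whether a flat Walsh spectrum forces this square root.

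We show that it does not, once flatness is required of a sum of polynomially many spectra. Let $b_{n,r}$ be the number of $r$-tuples $(f_1,\dots,f_r)$ of Boolean functions in $n$ variables whose Walsh transforms satisfy
\begin{equation}\label{flat}
W_{f_1}(y)^2+\dots+W_{f_r}(y)^2 = r\,2^n \qquad \text{for all } y \in \F_2^n .
\end{equation}
These tuples are the binary case of the multidimensional bent functions of Poinsot \cite{poinsot}, and $b_{n,1}=b_n$. The earlier constructions known to us again give no more than $2^{\frac n2}$ times a polynomial in $n$ and $r$ as a lower bound on $\log_2 b_{n,r}$. In Section 4, we prove that
\begin{equation}\label{intro}
\log_2 b_{n,r} = r\,2^n(1-o(1)) \qquad \text{if $r$ is even and } \frac{r}{n^{3/2}\sqrt{\log n}} \to \infty .
\end{equation}
To first order, this is the logarithm of the number of \textit{all} $r$-tuples. The bound already exceeds $2^{\frac n2}$ by a superpolynomial factor for $r \geq (\log n)^{\frac32+\varepsilon}$.

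The result can also be read as a statement about one Boolean function. Bentness means that the derivative in every non-zero direction is balanced. If we ask this only for the directions in a subspace of codimension $(\frac32+\varepsilon)\log_2 n$, the number of solutions is $2^{(1-o(1))2^n}$. The same method gives binary Golay complementary sets of polylogarithmic size whose rate tends to 1 (Section 5).

Our theorem gives nothing for $r=1$, so neither side of \eqref{known} is improved here.

The basic step, in which objects with equal signatures are paired and the pairs are counted by the Cauchy--Schwarz inequality, is taken from \cite{haugland}. Tokareva \cite{tokareva} used a related count of quadruples of bent functions. We apply the step once for each variable, to a version of the concatenation of Golay \cite{golay} and Tseng and Liu \cite{tseng} in which the two halves may differ. This alone proves \eqref{intro} for $r/n^2\to\infty$. To reach the exponent $\frac32$, we also keep all the spectra divisible by a power of 2 that is close to $2^{\frac n2}$. Doing so costs very little, and it greatly reduces the number of signatures.

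\section{Preliminaries}
For $f:\F_2^n \to \F_2$, we write
$$W_f(y)=\sum_{x\in\F_2^n}(-1)^{f(x)\oplus\langle x,y\rangle}, \qquad D_af(x)=f(x)\oplus f(x\oplus a), \qquad \bar f=f\oplus 1.$$
The function $f$ is bent if $W_f(y)^2=2^n$ for every $y$, and balanced if it takes both values equally often. We allow $n=0$, in which case $f$ is a constant and its spectrum is the single number $\pm1$. Expanding the square gives
\begin{equation}\label{autocorrelation}
\sum_{y\in\F_2^n} W_f(y)^2(-1)^{\langle a,y\rangle}=2^n\sum_{x\in\F_2^n}(-1)^{D_af(x)}.
\end{equation}

If $f$ and $g$ have $n$ variables, their concatenation $f\cat g$ is the function in $n+1$ variables with the values $f(x)$ at $(0,x)$ and $g(x)$ at $(1,x)$. For $e\in\F_2$, we have
\begin{equation}\label{concatenation}
W_{f\Vert g}(e,y)=W_f(y)+(-1)^e W_g(y), \qquad W_{f\Vert \bar g}(e,y)=W_f(y)-(-1)^e W_g(y).
\end{equation}

Every Boolean function is given by a unique multilinear polynomial over $\F_2$. The coefficient of $\prod_{i\in S}y_i$ in this polynomial is the sum modulo 2 of the values at the points whose support is contained in $S$. There are $2^{\binom n0+\dots+\binom nt}$ functions of degree at most $t$. We shall estimate the exponent by Hoeffding's inequality \cite{hoeffding}, which states that for $n\geq1$ and $s\geq0$,
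\begin{equation}\label{tail}
\sum_{0\leq i\leq \frac n2-s}\binom ni\leq 2^n \exp\left(-\frac{2s^2}{n}\right).
\end{equation}

\section{Bent tuples}
An $r$-tuple that satisfies \eqref{flat} will be called a \textit{bent tuple}. By \eqref{autocorrelation} and Fourier inversion, an equivalent condition is
$$\sum_{i=1}^r\sum_{x\in\F_2^n}(-1)^{D_af_i(x)}=0\qquad\text{for all } a\neq0 .$$
Bent tuples are thus the analogue over $\F_2^n$ of periodic complementary sequences \cite{bomer}.

Now fix a subspace $U\subseteq\F_2^n$ of codimension $k$. Let $p_{n,k}$ be the number of Boolean functions $f$ in $n$ variables for which $D_af$ is balanced for every non-zero $a\in U$. This is the propagation criterion of Preneel \textit{et al.} \cite{preneel} with respect to $U\setminus\{0\}$. It holds precisely when the restrictions of $f$ to the $2^k$ cosets of $U$ form a bent tuple. Hence
\begin{equation}\label{dictionary}
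p_{n,k}=b_{n-k,\,2^k}, \qquad\text{and in particular}\qquad p_{n,0}=b_n .
\end{equation}

Very short tuples cannot be abundant. If a sum of four squares is divisible by 8, then all four squares are even. Applying this repeatedly, we see that the Walsh values in a bent 4-tuple are all divisible by $2^{\lceil n/2\rceil}$. The standard relation between divisibility and degree \cite{carlet} then shows that each function has degree at most $\frac n2+1$. Therefore $\log_2 b_{n,4}\leq 4\cdot 2^n(\frac12+o(1))$, which is only half of what \eqref{intro} gives for long tuples.

Tuples in few variables can be lifted to many variables by the Maiorana--McFarland construction \cite{mcfarland}.

\begin{lemma}\label{lift}
For all $m,l\geq0$ and $r\geq1$, we have $\log_2 b_{m+2l,r}\geq 2^l\log_2 b_{m,r}$.
\end{lemma}

\begin{proof}
For each $v\in\F_2^l$, pick a bent tuple $(f_{1,v},\dots,f_{r,v})$ in $m$ variables. Put
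$$F_i(x,u,v)=f_{i,v}(x)\oplus\langle u,v\rangle, \qquad x\in\F_2^m,\quad u,v\in\F_2^l .$$
Summing over $u$ first, we find $W_{F_i}(y,p,q)=2^l(-1)^{\langle p,q\rangle}W_{f_{i,p}}(y)$. So $(F_1,\dots,F_r)$ is a bent tuple. The original choices are recovered by setting $u=0$.
\end{proof}

\section{A lower bound on $b_{n,r}$}
From now on, $r=2h$ is even, and tuples are written in two halves as
$$X=(f_1,\dots,f_h;\,g_1,\dots,g_h).$$
The \textit{signature} of $X$ is the function
$$\sigma_X(y)=\sum_{i=1}^h W_{f_i}(y)W_{g_i}(y).$$
Given a second tuple $X'=(f'_1,\dots,f'_h;\,g'_1,\dots,g'_h)$ in the same number of variables, define
$$X*X'=(f_1\cat g_1,\dots,f_h\cat g_h;\ f'_1\cat \bar g'_1,\dots,f'_h\cat \bar g'_h).$$
This tuple has one more variable than $X$ and $X'$, and it determines both of them. Note that it still consists of $r$ functions. Table~\ref{example} shows a small case.

\begin{table}[ht]
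\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
\multicolumn{2}{|c|}{$X$} & \multicolumn{2}{c|}{$X'$} & \multicolumn{2}{c|}{$X*X'$}\\ \hline
Signs & Spectrum & Signs & Spectrum & Signs & Spectrum\\ \hline
${+}{+}$ & $(2,0)$ & ${-}{+}$ & $(0,-2)$ & ${+}{+}{-}{-}$ & $(0,0,4,0)$\\ \hline
${+}{-}$ & $(0,2)$ & ${+}{+}$ & $(2,0)$ & ${+}{-}{+}{-}$ & $(0,4,0,0)$\\ \hline
${-}{-}$ & $(-2,0)$ & ${-}{+}$ & $(0,-2)$ & ${-}{+}{+}{-}$ & $(0,0,0,-4)$\\ \hline
${+}{-}$ & $(0,2)$ & ${-}{-}$ & $(-2,0)$ & ${+}{+}{+}{+}$ & $(4,0,0,0)$\\ \hline
\end{tabular}
\caption{Two bent 4-tuples in one variable, both with signature $(-4,4)$, and the tuple they produce. A function $f$ is listed by the signs of $(-1)^{f(x)}$.}
\label{example}
\end{table}

\begin{lemma}\label{merge}
If $X$ and $X'$ are bent tuples with the same signature, then $X*X'$ is a bent tuple.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ have $j$ variables. By \eqref{concatenation}, the squared Walsh values of the first half of $X*X'$ at $(e,y)$ add up to $r2^j+2(-1)^e\sigma_X(y)$. Those of the second half add up to $r2^j-2(-1)^e\sigma_{X'}(y)$. The total is $r2^{j+1}$.
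\end{proof}

Pairs with equal signatures are counted by the next lemma, which is Lemma 4.1 of \cite{haugland}.

\begin{lemma}\label{pairs}
If a map on a non-empty finite set $S$ takes at most $V$ values, then at least $|S|^2/V$ ordered pairs of elements of $S$ have equal images.
\end{lemma}

\begin{proof}
The number of such pairs is the sum of the squares of at most $V$ numbers with sum $|S|$. Apply the Cauchy--Schwarz inequality.
\end{proof}

We next arrange for the number of signatures to be small. For an integer $t\geq0$, call $X$ \textit{$t$-divisible} if all the Walsh values of all its functions are multiples of $2^t$. The \textit{$t$-residue} of such a tuple is the $h$-tuple of Boolean functions
$$\rho_{X,i}(y)=2^{-t}\left(W_{f_i}(y)+W_{g_i}(y)\right)\bmod 2,\qquad 1\leq i\leq h .$$

\begin{lemma}\label{divisible}
Suppose $X$ and $X'$ are $t$-divisible. Then $X*X'$ is $t$-divisible, and the following hold.
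\begin{itemize}
\item[(a)] If $X$ and $X'$ have the same $t$-residue, then the $t$-residue of $X*X'$ is zero.
\item[(b)] If $X$ and $X'$ both have $t$-residue zero, then $X*X'$ is $(t+1)$-divisible.
\end{itemize}
\end{lemma}

\begin{proof}
A multiple of $2^t$ is congruent to its own negative modulo $2^{t+1}$. So for both values of $e$, \eqref{concatenation} gives
$$W_{f_i\Vert g_i}(e,y)\equiv 2^t\rho_{X,i}(y), \qquad W_{f'_i\Vert \bar g'_i}(e,y)\equiv 2^t\rho_{X',i}(y) \pmod{2^{t+1}} .$$
This shows that $X*X'$ is $t$-divisible, and it proves (b). It also shows that the $i$th component of the $t$-residue of $X*X'$ is $\rho_{X,i}(y)\oplus\rho_{X',i}(y)$, which proves (a).
\end{proof}

\begin{lemma}\label{count}
The $t$-divisible bent tuples in $j$ variables have at most
$$\left(r2^{j-2t}+1\right)^{2^j}\ \text{signatures}\qquad\text{and at most}\qquad 2^{h\left(\binom j0+\dots+\binom jt\right)}\ \text{$t$-residues}.$$
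\end{lemma}

\begin{proof}
Each value $\sigma_X(y)$ is a multiple of $4^t$. By \eqref{flat} and the inequality $2|uv|\leq u^2+v^2$, we have $|\sigma_X(y)|\leq r2^{j-1}$. This leaves at most $r2^{j-2t}+1$ possibilities for each of the $2^j$ values.

For the second bound, it suffices to show that each $\rho_{X,i}$ has degree at most $t$. Put $v(x)=(-1)^{f_i(x)}+(-1)^{g_i(x)}$ and $w=W_{f_i}+W_{g_i}$, so that $w(y)=\sum_x v(x)(-1)^{\langle x,y\rangle}$. For $S\subseteq\{1,\dots,j\}$, the number
$$\sum_{\operatorname{supp}(y)\subseteq S}w(y)=\sum_{x\in\F_2^j}v(x)\prod_{l\in S}\left(1+(-1)^{x_l}\right)$$
is a multiple of $2^{|S|}$. Dividing it by $2^t$ and reducing modulo 2 gives the coefficient of $\prod_{l\in S}y_l$ in $\rho_{X,i}$. That coefficient is therefore zero whenever $|S|>t$.
\end{proof}

The two counts in Lemma~\ref{count} behave very differently. Take $t=\frac j2-s$. A signature then carries about $2s$ bits per point. By \eqref{tail}, a residue carries almost no bits per point as soon as $s$ is somewhat larger than $\sqrt j$. We can therefore afford to keep $t$ close to $\frac j2$ throughout the recursion.

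\begin{theorem}\label{main}
For every integer $n\geq1$ and every even integer $r\geq2$,
\begin{equation}\label{mainbound}
\log_2 b_{n,r}\geq 2^n\left(r-n\left(\sqrt{\frac{n\ln r}{2}}+\frac12\log_2 r+3\right)\right).
\end{equation}
\end{theorem}

\begin{proof}
Put
$$s=\left\lceil\sqrt{\frac{n\ln r}{2}}\right\rceil\geq1, \qquad t_j=\max\left(0,\left\lfloor\frac j2\right\rfloor-s\right),$$
and call $j$ \textit{special} if $j$ is even and $j\geq2s$. We define sets $S_0,\dots,S_n$, where $S_j$ consists of $r$-tuples in $j$ variables. The set $S_0$ contains all the $2^r$ tuples of constants. The set $S_{j+1}$ contains the tuples $X*X'$ for which $X,X'\in S_j$ have the same signature and, if $j$ is special, also the same $t_j$-residue.

We claim that every member of $S_j$ is a $t_j$-divisible bent tuple, and that its $t_j$-residue is zero if $j$ is odd and $j>2s$. This is clear for $j=0$. Assume it for $j$. The members of $S_{j+1}$ are then bent by Lemma~\ref{merge}, and for the rest of the claim there are three cases.
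\begin{itemize}
\item If $j<2s$, then $t_{j+1}=0$ and $j+1\leq2s$, so there is nothing to check.
\item If $j$ is special, then $t_{j+1}=t_j$. By Lemma~\ref{divisible}(a), the members of $S_{j+1}$ are $t_j$-divisible with $t_j$-residue zero.
\item If $j$ is odd and $j>2s$, then $t_{j+1}=t_j+1$ and $j+1$ is even. The members of $S_j$ have $t_j$-residue zero, so Lemma~\ref{divisible}(b) applies.
\end{itemize}
This proves the claim.

Now let $0\leq j<n$. Since $j-2t_j\leq2s+1$, Lemma~\ref{count} shows that at most $(r2^{2s+2})^{2^j}$ signatures occur in $S_j$. If $j$ is special, then $t_j=\frac j2-s$. By Lemma~\ref{count} and \eqref{tail}, the binary logarithm of the number of $t_j$-residues is then at most
$$h\,2^j\exp\left(-\frac{2s^2}{j}\right)\leq h\,2^j\exp\left(-\frac{2s^2}{n}\right)\leq\frac{h\,2^j}{r}=2^{j-1}.$$
Apply Lemma~\ref{pairs} to the map that sends $X\in S_j$ to its signature, together with its $t_j$-residue if $j$ is special. Distinct pairs $(X,X')$ give distinct tuples $X*X'$, so
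$$\log_2|S_{j+1}|\geq2\log_2|S_j|-2^j(\log_2r+2s+2)-2^{j-1}.$$
With $E_j=2^{-j}\log_2|S_j|$, this reads
$$E_{j+1}\geq E_j-\left(s+\frac12\log_2r+\frac54\right).$$
We have $E_0=r$ and $s<\sqrt{(n\ln r)/2}+1$. Adding the $n$ inequalities and using $b_{n,r}\geq|S_n|$, we obtain \eqref{mainbound}.
\end{proof}

Together with the trivial bound $b_{n,r}\leq2^{r2^n}$, Theorem~\ref{main} proves \eqref{intro}. For a single Boolean function, it takes the following form.

\begin{corollary}\label{single}
Uniformly for $1\leq k<n$,
$$\log_2p_{n,k}=2^n\left(1-O\left(\frac{n^{3/2}\sqrt k}{2^k}\right)\right).$$
In particular, $\log_2p_{n,k}=2^n(1-o(1))$ if $\varepsilon>0$ is fixed and $k\geq(\frac32+\varepsilon)\log_2n$.
\end{corollary}

\begin{proof}
By \eqref{dictionary}, we may apply Theorem~\ref{main} with $n-k$ variables and $r=2^k$. As $k<n$, the term subtracted from $r$ in \eqref{mainbound} is $O(n^{3/2}\sqrt k)$. The upper bound $\log_2p_{n,k}\leq2^n$ is trivial.
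\end{proof}

Lemma~\ref{lift} extends the theorem to shorter tuples.

\begin{corollary}\label{short}
There is an absolute constant $r_0$ such that for every even $r\geq r_0$ and every $n\geq1$,
$$\log_2b_{n,r}\geq\frac r4\cdot2^{\frac{n+\min(n,\mu)}{2}},\qquad\text{where }\ \mu=\frac12\left(\frac{r^2}{\ln r}\right)^{1/3}.$$
\end{corollary}

\begin{proof}
For $1\leq m\leq\mu$, we have $m\sqrt{(m\ln r)/2}\leq\frac r4$. If $r_0$ is large enough, then also $m(\frac12\log_2r+3)\leq\frac r4$ and $\mu\geq3$. Hence Theorem~\ref{main} gives $\log_2b_{m,r}\geq\frac r2\cdot2^m$. This settles the case $n\leq\mu$.

If $n>\mu$, let $m$ be the largest integer with $m\leq\mu$ and $m\equiv n\pmod2$. Then $m>\mu-2\geq1$, and Lemma~\ref{lift} yields
$$\log_2b_{n,r}\geq2^{\frac{n-m}{2}}\cdot\frac r2\cdot2^m\geq\frac r4\cdot2^{\frac{n+\mu}{2}}. \qedhere$$
\end{proof}

For fixed $\varepsilon>0$ and even $r\geq(\log n)^{\frac32+\varepsilon}$, we have $\mu/\log n\to\infty$. So $2^{-\frac n2}\log_2b_{n,r}$ then grows faster than every power of $n$, as stated in Section 1.

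\section{Golay complementary sets}
Identify a sequence of $N$ signs with the polynomial of degree $N-1$ that has these signs as coefficients. An ordered \textit{Golay complementary set} of size $r$ and length $N$ is an $r$-tuple $(P_1,\dots,P_r)$ of such polynomials with
$$\sum_{i=1}^rP_i(z)P_i(z^{-1})=rN .$$
Let $c_{n,r}$ be the number of these sets for $N=2^n$. Their rate $(r2^n)^{-1}\log_2c_{n,r}$ is a classical concern in coding for multicarrier transmission. The families of Davis and Jedwab \cite{davis}, Paterson \cite{paterson} and Schmidt \cite{schmidt} have rate tending to 0 when $r$ is polynomial in $n$.

\begin{theorem}\label{golaysets}
For every integer $n\geq1$ and every even integer $r\geq2$,
$$\log_2c_{n,r}\geq2^n\left(r-n\log_2r-\frac{n(n+1)}{2}\right).$$
In particular, the rate tends to 1 if $r/n^2\to\infty$.
\end{theorem}

\begin{proof}
Let $(A_1,\dots,A_h;\,B_1,\dots,B_h)$ be a complementary set of length $N=2^j$, and take
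$$\sigma(z)=\sum_{i=1}^hB_i(z)A_i(z^{-1})$$
as its signature. This Laurent polynomial has $2N-1$ integer coefficients, each of absolute value at most $hN$. Hence there are at most $(r2^{j+1})^{2^{j+1}}$ signatures.

Let $(A'_1,\dots,A'_h;\,B'_1,\dots,B'_h)$ be a complementary set with the same signature. Consider the $r$ polynomials $A_i+z^NB_i$ and $A'_i-z^NB'_i$, which have length $2N$. The first $h$ of them contribute $rN+z^N\sigma(z)+z^{-N}\sigma(z^{-1})$ to the defining sum. The last $h$ contribute $rN-z^N\sigma(z)-z^{-N}\sigma(z^{-1})$. They therefore form a complementary set, and this set determines the two that we started from. By Lemma~\ref{pairs},
$$2^{-(j+1)}\log_2c_{j+1,r}\geq2^{-j}\log_2c_{j,r}-(\log_2r+j+1).$$
Since $c_{0,r}=2^r$, summing over $0\leq j<n$ completes the proof.
\end{proof}

\begin{remark}
The tuples counted in Theorem~\ref{main} share more with bent functions than \eqref{flat}. For $r=n^2$, all their Walsh values are at most $n2^{\frac n2}$ in absolute value and are divisible by $2^{\frac n2-O(\sqrt{n\log n})}$. Even together, these three properties leave $2^{(1-o(1))r2^n}$ solutions. An upper bound on $b_n$ that is close to the lower bound in \eqref{known} must therefore use finer information.

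We do not claim that the exponent $\frac32$ is optimal. It comes from paying about $\sqrt{n\log r}$ bits per point for each of the $n$ variables. The proof pays this $n$ times because every intermediate tuple is required to be bent, although only the last one needs to be. We do not know how to avoid that loss.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bomer} L. B\"omer and M. Antweiler, Periodic complementary binary sequences, \textit{IEEE Trans. Inform. Theory} 36 (1990), 1487--1494.

\bibitem{carlet} C. Carlet, \textit{Boolean Functions for Cryptography and Coding Theory}, Cambridge University Press, 2021.

\bibitem{davis} J. A. Davis and J. Jedwab, Peak-to-mean power control in OFDM, Golay complementary sequences, and Reed--Muller codes, \textit{IEEE Trans. Inform. Theory} 45 (1999), 2397--2417.

\bibitem{golay} M. J. E. Golay, Complementary series, \textit{IRE Trans. Inform. Theory} 7 (1961), 82--87.

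\bibitem{haugland} J. K. Haugland, A lower bound on the number of bent squares, arXiv:2508.14605.

\bibitem{hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \textit{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{mcfarland} R. L. McFarland, A family of difference sets in non-cyclic groups, \textit{J. Combin. Theory Ser. A} 15 (1973), 1--10.

\bibitem{paterson} K. G. Paterson, Generalized Reed--Muller codes and power control in OFDM modulation, \textit{IEEE Trans. Inform. Theory} 46 (2000), 104--120.

\bibitem{poinsot} L. Poinsot, Multidimensional bent functions, \textit{GESTS Int. Trans. Comput. Sci. Eng.} 18 (2005), 185--195.

\bibitem{potapov} V. N. Potapov, Upper bounds on the numbers of binary plateaued and bent functions, arXiv:2303.16547.

\bibitem{ptt} V. N. Potapov, A. A. Taranenko and Yu. V. Tarannikov, An asymptotic lower bound on the number of bent functions, arXiv:2108.00232.

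\bibitem{preneel} B. Preneel, W. Van Leekwijck, L. Van Linden, R. Govaerts and J. Vandewalle, Propagation characteristics of Boolean functions, \textit{EUROCRYPT '90}, Lecture Notes in Comput. Sci. 473, 161--173.

\bibitem{schmidt} K.-U. Schmidt, Complementary sets, generalized Reed--Muller codes, and power control for OFDM, \textit{IEEE Trans. Inform. Theory} 53 (2007), 808--814.

\bibitem{tokareva} N. Tokareva, On the number of bent functions from iterative constructions: lower bounds and hypotheses, \textit{Adv. Math. Commun.} 5 (2011), 609--621.

\bibitem{tseng} C.-C. Tseng and C. L. Liu, Complementary sets of sequences, \textit{IEEE Trans. Inform. Theory} 18 (1972), 644--652.

\end{thebibliography}

\end{document}
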